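# Frobenius structures on conformal blocks in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlichenmaier and Sheinman proved that their higher-genus Knizhnik–Zamolodchikov connection is projectively flat. For a simple Lie algebra and integrable modules, we prove that this connection has a Frobenius structure at every prime outside an explicit finite set. The set does not depend on the genus or the marked points. We also prove that Frobenius structures exist at almost all primes for the conformal blocks of every strongly rational vertex operator algebra and every modular fusion category. Consequently all these connections have nilpotent $p$-curvature for almost all $p$, and their solutions are $G$-functions.

## 1. Introduction

### 1.1. Previous results

The main theorem of [SS] says that $\nabla_X=\partial_X+T(e_X)$ is a projectively flat connection on Krichever–Novikov conformal blocks, over a generic part of the moduli space of pointed curves. The strongest related results known to us are the following.

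* The WZW connection extends logarithmically over all stable curves [TUY, Ts]. Damiolini, Gibney and Tarasca proved the same for strongly rational vertex operator algebras (VOAs) [DGT]. Damiolini and Woike showed that these bundles form a modular functor [DW].
* Godfard proved that the flat bundles of any modular functor are semisimple [G2], carry complex variations of Hodge structure [G1], and are **defined over number fields** [G3]. The last statement was conjectured by Etingof and Varchenko [EV1].
* For WZW models, Bezrukavnikov, Finkelberg and Schechtman realise the local systems as summands of geometric ones [BFS, V.19]. This gives arithmetic information outside an unspecified finite set of primes, which depends on the genus and the labels. For nilpotence of the $p$-curvature of the genus zero KZ connection, see also [EV2].

Flatness says that the KZ equations have a full set of power series solutions. For a general flat connection over a number field, the coefficients of order $m$ can have denominators as large as $m!$. We prove that for conformal blocks the denominators grow at most exponentially, because the connection is isomorphic to one of its Frobenius pull-backs.

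### 1.2. Results

A modular functor $\mathcal V$ consists of flat bundles $\mathcal V_g(\boldsymbol\lambda)$ on smooth proper stacks $X_{g,n}$ over $\overline{\mathcal M}_{g,n}$ (§2). Passing to $X_{g,n}$ removes the scalar ambiguity of the projectively flat connection.

Let $E$ be a flat bundle on such a stack, defined over $\overline{\mathbb Q}$. Let $v:\overline{\mathbb Q}\to\overline{\mathbb Q}_p$ be an embedding. We say that $E$ has a *Frobenius structure of period $f$ at $v$* if it has a $v$-integral model with connection and
$$(F^*)^fE\cong E$$
over a finite extension of $\mathbb Q_p$. The Frobenius pull-back $F^*$ is constructed in §3. Such an $E$ defines a convergent $F^f$-isocrystal on the whole special fibre, including the boundary.

**Theorem A.** *Let $\mathcal V$ be a modular functor, for example that of a modular fusion category or of a strongly rational VOA. There is an integer $f\ge1$, depending only on $\mathcal V$, with the following property. For each $g$ and $\boldsymbol\lambda$, and for all but finitely many primes $p$, the bundle $\mathcal V_g(\boldsymbol\lambda)$ has a Frobenius structure of period $f$ at every $v$ above $p$.*

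*The same holds for the genus zero flat bundles of any braided fusion category.*

Now let $\mathfrak g$ be a simple Lie algebra and $k\ge1$ an integer. Put $\kappa=k+h^\vee$, and let $\delta$ be the determinant of the Cartan matrix.

**Theorem B.** *There is an integer $f=f(\mathfrak g,k)$ such that, for every prime $p\nmid 6\delta\kappa$, all WZW bundles of level $k$, in all genera and with all labels, have a Frobenius structure of period $f$ at every $v$ above $p$.*

*The same holds for the Krichever–Novikov blocks of [SS] attached to integrable highest weight modules of level $k$, after $\nabla_X$ is normalised by a scalar one-form.*

**Theorem C.** *Let $E$ be one of the bundles in Theorem A or B, of rank $d$, on the stack $X$. In (1) and (2), let $v$ be as in that theorem, and let $\mathfrak o$ be the ring of integers of a finite extension of $\mathbb Q_p$ over which $E$ is defined via $v$.*

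1. *On any smooth $\mathfrak o$-scheme mapping to $X$, every $p$-torsion-free coherent model of $E$ with connection has nilpotent $p$-curvature on the special fibre.*
2. *For every morphism $\gamma:\operatorname{Spec}\mathfrak o[[z_1,\dots,z_l]]\to X$, the formal horizontal sections of $\gamma^*E$ converge on the whole open unit polydisc.*
3. *Let $S$ be a smooth $\overline{\mathbb Q}$-variety mapping to $X$. Fix a closed point of $S$, local parameters $z$ there, and an algebraic frame of $E|_S$. Let $Y=\sum Y_\alpha z^\alpha$ be the fundamental solution with $Y(0)=1$. Its coefficients lie in a number field. There is an integer $D\geq 1$ such that, whenever $|\alpha|\le m$, the matrix*
$$D^m\operatorname{lcm}(1,\dots,m)^{d-1}\,Y_\alpha$$
*has algebraic integer entries, and all conjugates of the entries of $Y_\alpha$ have absolute value at most $D^m$. Thus conformal blocks are $G$-functions.*

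To our knowledge, Theorems A and C are new for general modular categories and strongly rational VOAs, even in genus zero. They strengthen [G3] and require no geometric realisation. For WZW models, the new statement is that one explicit set of primes and one period work in all genera.

We do not prove geometric origin. The exceptional primes in Theorem A may depend on $(g,\boldsymbol\lambda)$. We do not treat the abelian summand of $\mathfrak g$ allowed in [SS].

### 1.3. Method

Esnault and Groechenig obtain Frobenius structures on rigid connections by letting Frobenius permute a finite set [EG1, EG2; Es, §8]. An individual bundle of conformal blocks need not be rigid. Following Godfard's strategy [G1, G2], we use the Ocneanu rigidity of the whole modular functor instead.

The obstacle is that $F^*$ is defined on bundles with integral models. A modular functor has infinitely many bundles, so a priori no prime is good for all of them. We overcome this by a compactness argument (Lemma 4.2). For Theorem B we also construct the integral models explicitly.

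## 2. Modular functors

Fix $r,s\ge1$. Put $N=4rs$ and $R=\mathbb Z[\zeta_N,1/N]\subset\overline{\mathbb Q}\subset\mathbb C$. A *good stack* is a smooth proper Deligne–Mumford stack over $R$ with geometrically connected fibres. By GAGA, flat bundles on its complex fibre are equivalent to representations of its fundamental group, which is finitely generated.

For $2g-2+n>0$, construct $X_{g,n}$ from $\overline{\mathcal M}_{g,n}$ by adjoining:

* an $r$-th root of each local branch of the boundary [Ch];
* an $r$-th root of the tangent line at each marked point;
* an $s$-th root of $\mathcal L=(\det\pi_*\omega)^{-2}$.

Put $X_{0,2}=B\mu_r\times B\mu_s$. These constructions make sense over $\mathbb Z[1/rs]$ and give good stacks. The gluing, forgetful and permutation maps lift from $\overline{\mathcal M}_{g,n}$. They are defined over $R$, as are the standard 2-isomorphisms between their composites.

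The group $\pi_1(X_{g,n})$ is generated by Dehn twists and a central element, all of order dividing $rs$ [G2, §2.1]. A family of smooth pointed curves over $S$, with nonzero tangent vectors and a trivialisation of $\mathcal L$, defines a map $S\to X_{g,n}$.

We use the definition of [G2, §2.2], which is equivalent to that of [BK]. Let $\Lambda$ be a finite set with an involution $\dagger$ and a fixed element $0$. A *modular functor of level $(r,s)$* consists of complex flat bundles $\mathcal V_g(\boldsymbol\lambda)$ on $X_{g,n}$, for $\boldsymbol\lambda\in\Lambda^n$, with horizontal gluing, vacuum and permutation isomorphisms. For example, non-separating gluing is an isomorphism
$$\mathrm{gl}^*\mathcal V_g(\boldsymbol\lambda)\cong\bigoplus_{\mu\in\Lambda}\mathcal V_{g-1}(\boldsymbol\lambda,\mu,\mu^\dagger)\boxtimes\mathcal V_0(\mu,\mu^\dagger)^\vee .$$
The axioms require certain diagrams of these isomorphisms to commute, and require $\mathcal V_0(\mu,\mu^\dagger)\ne0$. *Braided functors* are defined in the same way on genus zero variants of these stacks [G2, §2.3].

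We quote three facts.

**(F1)** Every modular fusion category gives a modular functor of some level, and every braided fusion category gives a braided functor [BK, G2]. The sheaves of coinvariants of a strongly rational VOA, with their regular singular connections, give a modular functor ([DW]; see [G2, §1.2]). For WZW models this is [BK, Ch. 7].

**(F2)** A modular functor has a multiplicative central charge, which is an $s$-th root of unity. It also has an associated ribbon fusion category, whose fusion rules are the ranks of the genus zero three-point bundles. These two data determine the modular functor up to isomorphism and permutation of $\Lambda$. Likewise, a braided functor is determined by its braided fusion category. See [G1, §5] and [G2, §2.4], which use [BK, EP].

**(F3)** (Ocneanu rigidity.) Up to equivalence, there are finitely many fusion categories with given fusion rules. Each has finitely many braidings and ribbon structures [ENO, §2].

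Facts (F2) and (F3) immediately give:

**Proposition 2.1.** *Fix $\Lambda$, $(r,s)$ and the ranks of all the bundles. There is an integer $\nu$ such that, as $\mathcal V$ ranges over the modular functors with these data, each $\mathcal V_g(\boldsymbol\lambda)$ takes at most $\nu$ isomorphism classes. The same holds for braided functors.*

We also use the following observation.

**Lemma 2.2.** *Two flat bundles on a smooth Deligne–Mumford stack of finite type over a field of characteristic zero are isomorphic if they become so over a field extension.*

*Proof.* The space of horizontal homomorphisms is finite-dimensional and commutes with field extension. Isomorphisms form a Zariski open subset of it, since invertibility can be tested at one point of each component. A nonempty open subset of an affine space over an infinite field has a rational point. ∎

## 3. Frobenius pull-back

Fix a prime $p\nmid N$, so that $p$ is odd, and an embedding $v$ above $p$. The closure of $v(R)$ is a Witt ring $W=W(\mathbb F_q)$. Let $K$ be a finite extension of $W[1/p]$, with ring of integers $\mathfrak o$.

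Let $X$ be a good stack. A *model* of a flat bundle $E$ on $X_K$ is a coherent sheaf on $X_{\mathfrak o}$ with an integrable connection relative to $\mathfrak o$, whose generic fibre is $E$. Any model can be replaced by its $p$-torsion-free quotient. Call $E$ *integral* if it has a model.

Integral bundles form a full subcategory $\operatorname{Int}(X_K)$ of the flat bundles. They are preserved by sums, tensor products, duals and pull-backs. Any morphism between them extends to given models after multiplication by a power of $p$.

The following construction is standard for schemes; compare [EG2, §3] and [Es, §8].

**Proposition 3.1.** *There are $K$-linear, rank-preserving, symmetric monoidal functors*
$$F^*:\operatorname{Int}(X_K)\to\operatorname{Int}(X_K).$$
*They commute with pull-back along morphisms of good stacks, compatibly with tensor products, composition and 2-morphisms. They are fully faithful.*

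*Proof. Construction.* By Grothendieck's existence theorem for proper stacks [Ol], coherent sheaves on $X_{\mathfrak o}$ are equivalent to coherent sheaves on its $p$-adic completion. The same holds with integrable connections. Indeed, a connection is a linear splitting of the first jet sequence, and its curvature is a linear map. We may therefore work on the completion.

Let $\operatorname{Spec}A\to X_W$ be an étale chart with étale coordinates $t_1,\dots,t_b$. Write $\nabla_i=\nabla_{\partial/\partial t_i}$ on a model $M$. Ring maps below are extended $\mathfrak o$-linearly.

Let $A'$ be another smooth $W$-algebra, and let $\beta,\beta':\widehat A\to\widehat{A'}$ be $W$-algebra maps that agree modulo $p$. Taylor's formula defines a map
$$\beta^*M\longrightarrow\beta'^*M,\qquad \beta^*m\longmapsto\sum_\alpha\frac{(\beta(t)-\beta'(t))^\alpha}{\alpha!}\,\beta'^*(\nabla^\alpha m).\tag{1}$$
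The series converges because
$$\operatorname{ord}_p(p^{|\alpha|}/\alpha!)\ge|\alpha|\,\frac{p-2}{p-1}.$$
No nilpotence assumption on $\nabla$ is needed.

Modulo each power of $p$, formula (1) evaluates the divided power stratification attached to the integrable connection [BO, Theorem 4.8]. Hence (1) is a horizontal isomorphism, is independent of coordinates, and satisfies the cocycle identity. It is also compatible with tensor products and with composition of ring maps.

On each chart choose a $W$-linear lift $\phi:\widehat A\to\widehat A$ of the $q$-power Frobenius. Frobenius commutes with every map of $\mathbb F_q$-schemes, so these lifts commute modulo $p$ with all maps of charts. The isomorphisms (1) are therefore descent data for the modules $\phi^*M$. This defines $F^*M$.

A morphism $\gamma$ of good stacks is locally a map of charts, which again commutes with the lifts modulo $p$. So (1) gives $F^*\gamma^*\cong\gamma^*F^*$. The cocycle identity gives compatibility with composition. It also gives compatibility with 2-morphisms, since these are locally maps to fibre products of charts.

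Now invert $p$. The resulting functor is symmetric monoidal and preserves ranks, because it is locally a pull-back.

*Full faithfulness.* Using duals, it suffices to show that $m\mapsto1\otimes m$ is a bijection from horizontal sections of $M$ to horizontal sections of $F^*M$, for $M$ without $p$-torsion. This statement is local. We may assume that the $t_i$ are units and that $\phi(t_i)=t_i^q$. Put $\vartheta_i=t_i\nabla_i$. Then
$$\phi^*M=\bigoplus_{0\le a_1,\dots,a_b<q}t^a\otimes M,\qquad \vartheta_i(t^a\otimes m)=t^a\otimes(a_i+q\vartheta_i)m .$$
If $0<a_i<q$, then $q/a_i\in p\mathbb Z_p$. The operator $a_i+q\vartheta_i$ is then injective, because $M$ is $p$-torsion-free and $p$-adically separated. So a horizontal section has the form $1\otimes m$ with $q\vartheta_im=0$ for all $i$. This says that $m$ is horizontal. ∎

Integrality can be checked generically on the special fibre.

**Lemma 3.2.** *Let $E$ be a flat bundle on $X_K$. Suppose that $E$ has a model on an affine étale chart $U\to X_{\mathfrak o}$ with nonempty special fibre. Then $E$ is integral.*

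*Proof.* Choose a $p$-torsion-free coherent extension $M_0$ of the underlying bundle to $X_{\mathfrak o}$. Let $M_j\subset M_0[1/p]$ be the coherent subsheaf generated by covariant derivatives of order at most $j$ of sections of $M_0$.

On $U$, all $M_j$ lie in one fixed multiple of a torsion-free model. The special fibre of $X_{\mathfrak o}$ is irreducible, so the increasing sequence $M_j$ stabilises at its generic point. The sequence is constant on $X_K$.

Since $X_{\mathfrak o}$ is regular, a reflexive sheaf is the intersection of its localisations in codimension one. Hence the double duals $M_j^{\vee\vee}$ stabilise. Their limit is coherent. It is preserved by $\nabla$ in codimension one, and therefore everywhere. ∎

## 4. Rigid systems and the proof of Theorem A

We first isolate the formal shape of the definition of a modular functor. A *system* $\mathcal P$ consists of three countable lists.

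1. **Bundle symbols** $E_i$, each with a good stack $X_i$ and a rank $d_i$. An *expression* is built from these symbols and trivial bundles by finitely many sums, tensor products, duals and pull-backs along morphisms of good stacks.
2. **Morphism symbols** $u_j$, each between two expressions on the same stack.
3. **Relations**, each an equality between two morphisms. These morphisms are built from the $u_j$ and canonical maps by finitely many compositions and operations as in (1).

The canonical maps are the structure maps of sums, tensor products, duals and pull-backs. They include the isomorphisms induced by 2-morphisms over $R$.

A *solution* over a field of characteristic zero containing $R$ assigns flat bundles of the given ranks to the $E_i$ and horizontal maps to the $u_j$, so that the relations hold. Invertibility of $u_j$ can be imposed by adding a symbol for its inverse. By §2, modular functors with fixed $\Lambda$, level and ranks are exactly the complex solutions of a system. The same is true of braided functors.

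**Theorem 4.1.** *Let $\mathcal P$ be a system such that each $E_i$ takes at most $\nu$ isomorphism classes among all complex solutions. Fix a complex solution.*

*(a) Each $E_i$ is defined over $\overline{\mathbb Q}$.*

*(b) For each $i$ there is a finite set of indices $J$ with the following property. If $v$ lies above a prime $p\nmid N$, and all $E_j$ with $j\in J$ are integral at $v$, then $E_i$ has a Frobenius structure of period $\nu!$ at $v$.*

For modular functors, (a) is Godfard's theorem [G3]. We include a short proof.

A *finite subsystem* consists of finitely many symbols and relations, and contains every symbol occurring in them.

**Lemma 4.2.** *Under the hypothesis of Theorem 4.1, for each $i$ there is a finite subsystem $\mathcal P'$ containing $E_i$ such that $E_i$ takes at most $\nu$ isomorphism classes among the complex solutions of $\mathcal P'$.*

*Proof.* Exhaust $\mathcal P$ by finite subsystems $\mathcal P_1\subset\mathcal P_2\subset\cdots$ containing $E_i$. Choose a base point on every stack that occurs, and a connecting path for every morphism that occurs.

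Consider solutions of $\mathcal P_m$ together with bases of the fibres at the base points. Each is a finite list of representations of finitely generated groups and of matrices, subject to polynomial equations. So these solutions are the complex points of a finitely generated $\mathbb C$-algebra $B_m$. The complex points of $B=\varinjlim B_m$ are the solutions of $\mathcal P$ with bases.

Let $Z=\operatorname{Hom}(\pi_1X_i,\mathrm{GL}_{d_i})$. The representations arising from solutions of $\mathcal P$ form a union $O\subset Z$ of at most $\nu$ conjugation orbits. Its complement is constructible, so it is a finite union of affine locally closed subvarieties $Z_a$.

The algebra $B\otimes_{\mathbb C[Z]}\mathbb C[Z_a]$ is countably generated and has no complex point. It must be zero. Otherwise it would have a residue field of countable dimension over $\mathbb C$, and any such field equals $\mathbb C$.

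The equation $1=0$ in a direct limit holds at a finite stage. So for some $m$ we have $B_m\otimes_{\mathbb C[Z]}\mathbb C[Z_a]=0$ for all $a$. In every solution of $\mathcal P_m$, the monodromy of $E_i$ then lies in $O$. Take $\mathcal P'=\mathcal P_m$. ∎

*Proof of Theorem 4.1.* Fix $i$, and take $\mathcal P'$ as in Lemma 4.2.

(a) The given solution of $\mathcal P'$ involves finitely many algebraic data. So it spreads out over a finitely generated $\overline{\mathbb Q}$-subalgebra $B\subset\mathbb C$. Its specialisations at closed points of $\operatorname{Spec}B$ are solutions of $\mathcal P'$. By Lemmas 4.2 and 2.2, the specialisations of $E_i$ lie in finitely many isomorphism classes. One class $E'$ therefore occurs on a Zariski dense set.

The module $\operatorname{Hom}_\nabla(E'\otimes B,E_{i,B})$ is the kernel of a $B$-linear map between the spaces of sections of two vector bundles on a proper stack. After localising $B$, it is free of finite rank and commutes with base change.

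Evaluate the determinant of a general element of this module at a fixed $\overline{\mathbb Q}$-point of $X_i$. This gives a polynomial with coefficients in $B$. Some specialisation of it is nonzero, so it is nonzero over $\mathbb C$. Hence $E_i\cong E'_{\mathbb C}$.

(b) Let $J$ index the bundle symbols of $\mathcal P'$. Fix the $\overline{\mathbb Q}$-forms of these bundles given by (a). The morphisms of $\mathcal P'$ then range over finite-dimensional spaces defined over $\overline{\mathbb Q}$, and the relations are polynomial equations over $\overline{\mathbb Q}$. These equations have a complex solution. By the Nullstellensatz they have a solution over $\overline{\mathbb Q}$.

Applying $v$ gives a solution of $\mathcal P'$ over a finite extension $K$ of $W[1/p]$. After enlarging $K$, all its bundles are integral by hypothesis.

By Proposition 3.1, $F^*$ commutes with every operation and canonical map used in a system. So it takes integral solutions of $\mathcal P'$ to integral solutions of $\mathcal P'$. Each of
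$$E_i,\ F^*E_i,\ \dots,\ (F^*)^\nu E_i$$
therefore occurs in a solution of $\mathcal P'$ over $K$.

Choose an embedding of $R$-algebras $K\to\mathbb C$. By Lemma 4.2, two of these $\nu+1$ bundles become isomorphic over $\mathbb C$. By Lemma 2.2 they are isomorphic over $K$, say
$$(F^*)^{a+f}E_i\cong(F^*)^aE_i,\qquad 1\le f\le\nu .$$
Full faithfulness gives $(F^*)^fE_i\cong E_i$. Since $f$ divides $\nu!$, part (b) follows. ∎

*Proof of Theorem A.* Proposition 2.1 verifies the hypothesis of Theorem 4.1. For a given bundle, the finitely many bundles indexed by $J$ are defined over one number field $K_0$. They spread out, with their connections, over $\mathcal O_{K_0}[1/D]$ for some multiple $D$ of $N$. Theorem 4.1(b) then applies at every $v$ above every $p\nmid D$, with $f=\nu!$. ∎

## 5. Proof of Theorem B

Let $P_k$ be the set of dominant weights of level at most $k$. For $\mu\in P_k$, let $H_\mu$ be the integrable highest weight module of level $k$, with top component $V_\mu$. Normalise the invariant form by $(\theta,\theta)=2$, where $\theta$ is the highest root. The central charge and conformal weights are
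$$c=\frac{k\dim\mathfrak g}{\kappa},\qquad h_\mu=\frac{(\mu,\mu+2\rho)}{2\kappa}.$$
Take $r=s=24\delta\kappa$. Then $rh_\mu$ and $sc/4$ are integers, so the WZW modular functor has level $(r,s)$. The prime divisors of $N$ are those of $6\delta\kappa$.

### 5.1. Integral models

**Proposition 5.1.** *If $p\nmid6\delta\kappa$, then every WZW bundle $\mathcal V_g(\boldsymbol\lambda)$ is integral at every $v$ above $p$.*

*Proof.* On the zero-dimensional stack $X_{0,2}$, any coherent extension is a model. Otherwise, choose an affine étale chart $S=\operatorname{Spec}B$ of $X_{g,n}$ over $\mathbb Z_{(p)}$. Choose it with nonempty special fibre and inside the locus of smooth curves. By Lemma 3.2, we may shrink $S$ around a generic point of its special fibre.

Trivialise the root line bundles and the tangent bundle of $S$. Choose formal coordinates $z_i$ at the marked points, compatible with the resulting tangent vectors. If $n=0$, first pass to an étale cover carrying a section and label that section $0$; this does not change the flat bundle. Let $\Sigma\to S$ be the curve, and let $A$ be the ring of functions on the complement of the marked sections.

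*Step 1: a finitely generated module.* Let $\mathfrak g^\circ$ be the Chevalley form over $\mathbb Z_{(p)}$. Let $H_\mu^\circ\subset H_\mu$ be the $\mathbb Z_{(p)}$-module generated from a highest weight vector by $\mathfrak g^\circ[z^{\pm1}]$. Put
$$H_B=B\otimes\bigotimes_iH^\circ_{\lambda_i},\qquad M=H_B/(\mathfrak g^\circ\otimes A)H_B .$$
Then $M\otimes\mathbb C$ is the sheaf of coinvariants on $S_{\mathbb C}$. We show that $M$ is finitely generated by the usual argument (cf. [So]), carried out integrally.

The lattice $\mathfrak g^\circ$ is spanned by the root vectors and by the elements
$$\exp(\operatorname{ad}f_a)\,e_a=e_a-h_a-f_a,$$
where $e_a,h_a,f_a$ are Chevalley generators. Each such element $x$ is conjugate to a root vector. So $x\otimes z_i^{-j}$ acts locally nilpotently.

The module
$$\bigoplus_iB((z_i))\Big/\Big(A+\bigoplus_iB[[z_i]]\Big)=H^1(\Sigma,\mathcal O)$$
is finitely generated over $B$. Hence the affine Lie algebra acting on $H_B$ is a sum
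$$\mathfrak g^\circ\otimes A\ +\ \sum_{j=1}^{m}By_j\ +\ \widehat{\mathfrak g}_{\ge0},$$
where the $y_j$ act locally nilpotently, and $\widehat{\mathfrak g}_{\ge0}$ consists of the nonnegative modes and the centre.

The degree zero part $H_{B,0}$ is finitely generated, is stable under $\widehat{\mathfrak g}_{\ge0}$, and generates $H_B$. Reordering products, by induction on their length, shows that $M$ is spanned by the images of
$$y_1^{a_1}\cdots y_m^{a_m}H_{B,0}.$$
By local nilpotence, only finitely many of these modules are nonzero. So $M$ is finitely generated. Replace $M$ by its image in $M\otimes\mathbb Q$.

*Step 2: the Sugawara operators are integral.* The determinant of the invariant form in a Chevalley basis is $\pm\delta$ times a power of $2$ or $3$. So $\mathfrak g^\circ$ has dual bases $x_a,x^a$. Since $p\nmid2\kappa$, the operators
$$T(z^{m+1}\partial_z)=-\frac1{2\kappa}\sum_{a,j}:\!x_a(j)\,x^a(m-j)\!:$$
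preserve $H_\mu^\circ$.

Lift the vector fields $\xi$ of $S$, $B$-linearly, to derivations $\widetilde\xi$ of the smooth $B$-algebra $A$. At the $i$-th marked point write $\widetilde\xi=\xi+\ell_i\partial_{z_i}$, with $\ell_i\in B((z_i))$. Define
$$D_\xi=\xi+\sum_iT_i(\ell_i\partial_{z_i}).$$
This operator preserves $H_B$ and satisfies
$$[D_\xi,\,x\otimes a]=x\otimes\widetilde\xi(a).\tag{2}$$
It therefore acts on $M$.

*Step 3: the scalar normalisation is integral.* The Virasoro action on coinvariants factors through the Atiyah algebra of the Hodge line bundle, with weight $c/2$ ([Ts]; see also [DW, §2.2]). Our trivialisation of $\mathcal L$ splits that Atiyah algebra. Hence the flat connection on $M\otimes\mathbb C$ is
$$\nabla=D+c\,\eta.\tag{3}$$
Here $\eta$ is an algebraic one-form on $S_{\mathbb C}$. It depends only on the geometric choices above, and not on $\mathfrak g$, $k$ or $\boldsymbol\lambda$.

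We determine $\eta$ from the theory with $\mathfrak g=\mathfrak{sl}_2$, $k=1$ and all labels $0$. It has $c=1$ and rank $2^g$. It lives on the same stack, since $4$ divides $r$ and $s$. Steps 1 and 2 apply to it, since $p\ge5$.

After shrinking $S$, its module $M$ is free, and $D$ has a matrix $\Gamma$ of one-forms on $S$. The determinant of its monodromy has order dividing $rs$, by §2. So the $rs$-th power of its determinant bundle has a nowhere vanishing algebraic horizontal section. By (3),
$$rs\,(\operatorname{tr}\Gamma+2^g\eta)=-\,du/u\tag{4}$$
for some unit $u$ on $S_{\mathbb C}$.

On a normal compactification of $S_{\overline{\mathbb Q}}$, the divisor of $u$ is supported on the boundary, so it is defined over $\overline{\mathbb Q}$. After rescaling on each component, $u$ is therefore defined over $\overline{\mathbb Q}$. By (4), so is $\eta$.

Now apply $v$ and work over a sufficiently large $\mathfrak o$, with uniformiser $\varpi$. At a generic point of the special fibre of $S_{\mathfrak o}$, the local ring is a discrete valuation ring with uniformiser $\varpi$. So $u$ is a power of $\varpi$ times a unit, and $du/u$ is integral there. Since $p\nmid2rs$, equation (4) shows that $\eta$ is integral there.

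Return to $(\mathfrak g,k,\boldsymbol\lambda)$. By Lemma 2.2, the bundle $M\otimes\overline{\mathbb Q}$ with connection (3) is the restriction of the $\overline{\mathbb Q}$-form of $\mathcal V_g(\boldsymbol\lambda)$. Since $c\in\mathbb Z_{(p)}$, this connection preserves $M\otimes\mathfrak o$ on an open set meeting the special fibre. Lemma 3.2 finishes the proof. ∎

Proposition 5.1 and Theorem 4.1(b) prove the first assertion of Theorem B, with $f=\nu!$.

### 5.2. Krichever–Novikov blocks

Let $\Sigma$ be a smooth curve with marked points $P_1,\dots,P_n,P_\infty$, where $n\ge1$, and with first-order jets of coordinates at these points. Let $A$ be the ring of functions regular outside $P_1,\dots,P_n$. Let $A^{\mathrm{reg}}\subset A$ be the ideal of functions vanishing at $P_\infty$.

The affine Krichever–Novikov algebra acts irreducibly on $H=\bigotimes_iH_{\lambda_i}$ through Laurent expansion. The conformal blocks of [SS] are
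$$C=H/(\mathfrak g\otimes A^{\mathrm{reg}})H .$$
The following comparison reduces the second assertion of Theorem B to the first.

**Proposition 5.2.** *There is a natural isomorphism*
$$C\cong\bigoplus_{\mu\in P_k}V_\mu^*\otimes\mathcal V_g(\boldsymbol\lambda,\mu).$$
*It identifies the connection of [SS] with the sum of the WZW connections, up to a scalar one-form.*

*Proof.* The algebra $\mathfrak g$ acts locally finitely on $C$. The multiplicity space of $V_\mu^*$ is
$$(C\otimes V_\mu)_{\mathfrak g}=(H\otimes V_\mu)_{\mathfrak g\otimes A},$$
where $A$ acts on $V_\mu$ by evaluation at $P_\infty$. For $\mu\in P_k$, the inclusion $V_\mu\subset H_\mu$ identifies this space with $\mathcal V_g(\boldsymbol\lambda,\mu)$ [Be, Proposition 2.3].

To exclude other weights, we show that $e_\theta^{k+1}$ kills $C$. Fix $\varphi\in C^*$ and $w\in H$. Consider the symmetric multilinear form
$$(a_0,\dots,a_k)\longmapsto\varphi\big((e_\theta\otimes a_0)\cdots(e_\theta\otimes a_k)\,w\big)$$
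on $\bigoplus_i\mathbb C((z_i))$. For large $m$, it vanishes when one argument lies in $A^{\mathrm{reg}}+\bigoplus_iz_i^m\mathbb C[[z_i]]$. By Serre duality it is the residue pairing with an element
$$\Omega\in H^0\Big(\Sigma,\ \omega\big(m\textstyle\sum_iP_i+P_\infty\big)\Big)^{\otimes(k+1)}.$$

Integrable highest weight modules of level $k$ satisfy $e_\theta(z)^{k+1}=0$ [LL, §6.6]. So the restriction of $\Omega$ to the small diagonal has zero Laurent expansion at $P_1$, and hence vanishes. Its coefficient of order $-k-1$ at $P_\infty$ is the iterated residue of $\Omega$ there. By the residue theorem, this equals $\pm\varphi(e_\theta^{k+1}w)$. Thus $e_\theta^{k+1}C=0$.

Finally, the operator of [SS] has symbol $\xi$ and satisfies (2) for a lift $\widetilde\xi$ that preserves $P_\infty$ and its coordinate jet [SS, §4.2]. By Schur's lemma, it differs from $D_\xi$ on $H$ by a scalar function. For such a lift, $\ell_\infty$ vanishes to order two, so $T(\ell_\infty\partial_z)$ kills $V_\mu\subset H_\mu$. Hence $D_\xi$ induces the $(n+1)$-point operator on each summand. The correction $c\eta$ in (3) is the same for all $\mu$. ∎

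**Sharpness.** For $\mathfrak{sl}_2$, the genus zero two-point block of the fundamental representation is $(z_1-z_2)^{-3/(2\kappa)}$. If $p\ge5$ divides $\kappa$, the series $(1+z)^{-3/(2\kappa)}$ has $p$-adic radius of convergence less than $1$. So for $\mathfrak{sl}_2$, the convergence in Theorem C(2) fails at every excluded prime, except possibly $2$ and $3$.

## 6. Proof of Theorem C

These deductions from a Frobenius structure follow classical arguments of Dwork and Katz.

**(1)** The bundle $E$ has a model of the form $F^*M_0$. Modulo $p$, this model is locally generated by horizontal sections, because $d\phi\equiv0\pmod p$. The same holds for the torsion-free quotient $M'$ of its pull-back to a smooth $\mathfrak o$-scheme.

In étale coordinates we have $\partial_i^p\equiv0\pmod p$. Hence $\nabla_i^pM'\subset pM'$, and so $\nabla_i^{pj}M'\subset p^jM'$ for all $j$. Any other torsion-free model $M$ locally satisfies $p^bM'\subset M\subset p^{-b}M'$ for some $b$. So $\nabla_i^{pj}M\subset pM$ for $j>2b$.

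On the special fibre, the commuting operators $\nabla_i^p$ are the components of the $p$-curvature. They are therefore nilpotent.

**(2)** After enlarging $\mathfrak o$, Hensel's lemma lifts $\gamma$ to a chart. We obtain a ring map $\gamma:\widehat A\to\mathfrak o[[z]]$. Take the Frobenius lift with $\phi(t_i)=t_i^q$, and let $M$ be a model of $E$.

For a multiple $a$ of the period, put $\beta=\gamma\circ\phi^a$. Then $\gamma^*E\cong\beta^*E$ over $\mathfrak o[[z]][1/p]$. Put
$$\tau_i=\beta(t_i)-\beta(t_i)\big|_{z=0}=\gamma(t_i)^{q^a}-\big(\gamma(t_i)\big|_{z=0}\big)^{q^a}.$$

Fix $0<\varrho<1$, and let $|\cdot|_\varrho$ be the Gauss norm of radius $\varrho$. For $x,y\in\mathfrak o[[z]]$ with $|x-y|_\varrho\le\varrho$, the binomial formula gives
$$|x^p-y^p|_\varrho\le\max(|p|,\varrho)\,|x-y|_\varrho .$$
So $|\tau_i|_\varrho\le|p|$ when $a$ is large. For $m\in M$, consider the series
$$\sum_\alpha\frac{(-\tau)^\alpha}{\alpha!}\,\beta^*(\nabla^\alpha m).$$
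It converges for $|\cdot|_\varrho$, because all $\nabla^\alpha m$ lie in $M$. It is horizontal by termwise differentiation. Its values at $z=0$, as $m$ varies, span the fibre. So all horizontal sections converge at radius $\varrho$. Since $\varrho<1$ was arbitrary, (2) follows.

**(3)** We use the Dwork–Robba bound ([DR]; [Ke, §18.2]) in the following form.

> Let $\Gamma$ be a $d\times d$ matrix of power series in one variable $z$, with integral coefficients in a complete valued extension of $\mathbb Q_p$. Suppose that the solution $\sum Y_mz^m$ of $Y'=\Gamma Y$, $Y(0)=1$, converges for $|z|<1$. Then $|Y_m|\le p^{(d-1)\lfloor\log_pm\rfloor}$ for $m\ge1$.

Spread out the variety $S$, its map to $X$, the point, the parameters and the frame over a localised ring of integers of a number field. At almost every place, the connection matrices then lie in $\mathfrak o[[z]]$. By (2), the solution $Y$ converges on the open unit polydisc at almost every place.

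Substitute $z_i=w_iz$, with the $w_i$ independent variables. Apply the bound over the completion of $K(w_1,\dots,w_l)$ for the Gauss norm. This gives
$$\max_{|\alpha|=m}|Y_\alpha|_v\le p^{(d-1)\lfloor\log_pm\rfloor}=|\operatorname{lcm}(1,\dots,m)|_v^{-(d-1)} .$$

At each of the finitely many remaining finite places, the connection matrices are algebraic power series. They become integral after rescaling $z$ by a power of $p$. In the rescaled variables, $\alpha!\,Y_\alpha$ is integral. Since $|\alpha!|_v\ge|p|^{|\alpha|}$, a factor $D^m$ clears these denominators.

Finally, at every complex embedding, $Y$ converges near $0$ by Cauchy's theorem. Enlarging $D$ gives the archimedean bound. ∎
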